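# Integrable Dynamics on a Couple of Nodes without U(N) Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 2-node model of Loop Quantum Gravity has a natural Hamiltonian with couplings for each pair of its $N$ links. Its known exact solutions take these couplings to be independent of the links, and we remove this assumption. When the couplings are determined by $N$ points on a conic, the model is Liouville integrable on its whole phase space, with $3N-6$ polynomial integrals. We also prove a converse. For $N\ge4$, near any nondegenerate U(N)-invariant Hamiltonian, real couplings with distinct diagonal entries are integrable if and only if they come from a conic. Almost all real couplings are not integrable. The bounded and bouncing regimes survive in the conic family, and in the bounded regime the quantum Hamiltonian is essentially self-adjoint with pure point spectrum.

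## 1 Introduction to link-dependent couplings

Small graphs are among the few places where the dynamics of Loop Quantum Gravity can be followed exactly. The best studied is the dipole, with two nodes joined by $N$ links. Its solvability is usually traced to a global U(N) symmetry. Here we ask how much of it depends on that symmetry.

We begin by recalling earlier work and stating the results. The integrable Hamiltonians are constructed in Section 2, the converse is proved in Section 3, and the cosmological regimes are studied in Section 4.

### 1.1 Why break the symmetry?

**The homogeneous dipole (2008–2011).** Rovelli and Vidotto proposed the dipole as a cosmological model [2]. Its U(N) and spinor formulations were developed in [3, 4] and reviewed by Borja, Garay and Vidotto [1]. The action in [1, 4] has general coupling matrices. It is solved after two restrictions: the Hamiltonian is U(N)-invariant, and so is the state. One degree of freedom remains.

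**General states (2022–2026).** The second restriction has since been relaxed, through numerical work [5], anisotropic reduced sectors [6] and bounds on the area [7]. The strongest result we know is [8], where the total area and a global twist angle are solved for arbitrary initial data. These works keep the couplings independent of the links. A single loop with two external legs is solved in [9].

**Borrowed tools.** Our Lax matrix is a degenerate case of Skrypnyk's anisotropic Gaudin construction [11, 12]. Letting the poles of a Gaudin model collide is a known device [13]. Our obstruction adapts the method of Ziglin and of Morales-Ruiz and Ramis [14, 15]. To our knowledge, the link between that Lax matrix and the dipole is new, as are the four results below.

### 1.2 Which couplings are solvable?

Let $N\ge3$. Link $i$ carries a spinor $z_i$ at the node $\alpha$ and a spinor $w_i$ at the node $\beta$, with $\{z_i^r,\bar z_j^{r'}\}=\{w_i^r,\bar w_j^{r'}\}=i\delta_{ij}\delta^{rr'}$. The closure and matching constraints are

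$$\sum_i z_iz_i^\dagger=\sum_i w_iw_i^\dagger=\lambda\,\mathbb I,\qquad |z_i|=|w_i|,\tag{1.1}$$

where $\lambda$ is the total area. Let $\mathcal P$ be the principal stratum of the quotient of this cone by $\mathrm{SU}(2)^2\times \mathrm U(1)^N$. It is a connected symplectic manifold, dense in the quotient [16]. Its dimension is $2n$, with $n=3N-6$.

Put $M^\alpha_{ij}=\langle z_i|z_j\rangle$ and $Q^\alpha_{ij}=\bar z_i^0\bar z_j^1-\bar z_i^1\bar z_j^0$, and likewise at $\beta$. We study

$$H=\frac12\sum_{i,j}\Big[\eta_{ij}\,\mathrm{Re}\big(M^\alpha_{ij}M^\beta_{ij}\big)+g_{ij}\,\mathrm{Re}\big(Q^\alpha_{ij}Q^\beta_{ij}\big)\Big],\tag{1.2}$$

with $\eta$ and $g$ real and symmetric. This is the general Hamiltonian of [1] with real couplings $\gamma^0=\eta/2$ and $\gamma^\pm=g/4$. The entries $g_{ii}$ drop out, so there are $N^2$ parameters. We write $\eta_i=\eta_{ii}$.

We call $H$ *integrable* if there are $n$ gauge-invariant polynomials in the spinors and their conjugates that, on $\mathcal P$, are functionally independent and commute with each other and with $H$.

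We call the couplings *conic* if, up to an overall sign,

$$\eta_{ij}=a_ia_j+\epsilon b_ib_j,\qquad g_{ij}=a_ia_j-\epsilon b_ib_j,\qquad a_i^2-\epsilon b_i^2=c\quad\text{for all }i,\tag{1.3}$$

with $a_i,b_i,c$ real and $\epsilon=\pm1$. An example is $\eta_{ij}=\cos(\theta_i+\theta_j)$, $g_{ij}=\cos(\theta_i-\theta_j)$, with arbitrary angles.

The family has $N+1$ parameters. When the points $(a_i,b_i)$ coincide it gives all the real U(N)-invariant couplings. For $a_ib_i\neq0$, the signs $\epsilon=+1$ and $\epsilon=-1$ then give the elliptic and hyperbolic regimes of [1].

**Result A.** *Every conic Hamiltonian is integrable.*

For distinct $i,j,k$ define

$$\Phi_{ijk}=g_{ij}\big(\eta_{ik}^2+g_{jk}^2-g_{ij}^2+\eta_i\eta_j\big)-\eta_{ik}g_{jk}(\eta_i+\eta_j),$$

$$\Delta_{ijk}^2=1+\frac{4\Phi_{ijk}}{g_{ij}\big[4g_{ij}^2-(\eta_i+\eta_j)^2\big]}.\tag{1.4}$$

The triple is *nondegenerate* if $g_{ij}\ne0$, $|\eta_i+\eta_j|\neq2|g_{ij}|$ and $|\eta_{ik}|\ne|g_{jk}|$.

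**Result B.** *If $H$ is integrable, then $30\Delta_{ijk}\in\mathbb Z$ for every nondegenerate triple. In particular, the integrable couplings lie in a countable union of algebraic hypersurfaces of $\mathbb R^{N^2}$.*

**Result C.** *Let $N\geq4$, $g_0\neq0$ and $|\eta_0|\ne|g_0|$. The point $\eta_{ij}=\eta_0$, $g_{ij}=g_0$ has a neighbourhood in $\mathbb R^{N^2}$ in which a Hamiltonian with pairwise distinct $\eta_i$ is integrable if and only if it is conic.*

**Result D.** *Consider conic couplings with all $a_i,b_i>0$.*

- *For $\epsilon=-1$, every solution with $H\ne0$ comes from infinite area, reaches a positive minimum and returns to infinite area, within a finite time.*
- *For $\epsilon=+1$, every nonzero solution satisfies $k^{-1}\le\lambda(t)/\lambda(0)\le k$ for all $t$, with $k$ depending only on the couplings. The quantum Hamiltonian (4.3) is essentially self-adjoint on spin network states and has a complete set of eigenvectors.*

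## 2 The integrable dipole

In this section we rewrite the model in terms of $\mathfrak{so}(4,2)$, construct commuting integrals and count them.

### 2.1 Spinors and conformal generators

The two spinors of a link form a twistor [10], so their bilinears generate $\mathfrak{su}(2,2)\simeq\mathfrak{so}(4,2)$. With $\tau^\mu=(\mathbb I,i\vec\sigma)$, define $X_i,Y_i\in\mathbb R^4$ and $D_i$ by

$$X_i^\mu+iY_i^\mu=z_i^T\tau^\mu w_i,\qquad D_i=\tfrac12\big(|z_i|^2+|w_i|^2\big).$$

The completeness relation of the Pauli matrices gives

$$X_i\cdot X_j=\mathrm{Re}\big(M^\alpha_{ij}M^\beta_{ij}+Q^\alpha_{ij}Q^\beta_{ij}\big),\qquad Y_i\cdot Y_j=\mathrm{Re}\big(M^\alpha_{ij}M^\beta_{ij}-Q^\alpha_{ij}Q^\beta_{ij}\big).$$

On the constraint surface, $|X_i|=|Y_i|=D_i$, $X_i\cdot Y_i=0$ and $\sum_iD_i=2\lambda$. The brackets on one link are

$$\{X_i^\mu,X_i^\nu\}=\{Y_i^\mu,Y_i^\nu\}=L_i^{\mu\nu},\quad\{X_i^\mu,Y_i^\nu\}=-\delta^{\mu\nu}D_i,\quad\{D_i,X_i\}=Y_i,\quad\{D_i,Y_i\}=-X_i.\tag{2.1}$$

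The two $\mathfrak{su}(2)$ parts of $L_i\in\mathfrak{so}(4)$ are the fluxes at the ends of the link. Closure is therefore the condition $\sum_iL_i=0$.

For the couplings (1.3), dropping the overall sign, the Hamiltonian becomes

$$H=\tfrac12\big(|X|^2+\epsilon|Y|^2\big),\qquad X=\sum_ia_iX_i,\qquad Y=\sum_ib_iY_i.\tag{2.2}$$

Let $\psi_i=(z_i,\bar w_i)\in\mathbb C^4$ and $J=\mathrm{diag}(1,1,-1,-1)$. The matrix $T_i=\psi_i\psi_i^\dagger J$ is traceless by the matching constraint, and $(L_i,X_i,Y_i,D_i)$ are its fifteen linear coordinates. We identify traceless $4\times4$ matrices with such quadruples. Their invariant polynomials are generated by $\mathrm{Tr}\,T^r$ for $r=2,3,4$, and

$$\mathrm{Tr}\,(L,X,Y,D)^2=|L|^2-|X|^2-|Y|^2+D^2,\qquad |L|^2=\sum_{\mu<\nu}(L^{\mu\nu})^2.$$

### 2.2 The Lax matrix

Let $p=(a,b)$ be a complex point of the conic $a^2-\epsilon b^2=c$. Put $u=a^2$ and $u_i=a_i^2$. For $ab\neq0$ and $u\ne u_i$, define

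$$\mathcal L(p)=\sum_i\frac1{u-u_i}\Big(L_i,\ \frac{a_i}aX_i,\ \frac{b_i}bY_i,\ \frac{a_ib_i}{ab}D_i\Big).\tag{2.3}$$

Label the generators by pairs $A=(rs)$ of indices from $1$ to $6$, so that $L,X,Y,D$ correspond to $(\mu\nu),(\mu5),(\mu6),(56)$. The weights in (2.3) are $\omega_A=\omega_r\omega_s$, with $\omega_\mu=1$, $\omega_5=a$ and $\omega_6=b$.

If a structure constant $f_{AB}{}^C$ is nonzero, then $A$ and $B$ share one index $s$, and $\omega_A\omega_B=\sigma\omega_C$ with $\sigma=\omega_s^2$. On the conic, $\sigma$ is an affine function of $u$. Hence

$$\frac{\sigma(u_i)}{(u-u_i)(u'-u_i)}=\frac1{u'-u}\Big[\frac{\sigma(u)}{u-u_i}-\frac{\sigma(u')}{u'-u_i}\Big].$$

With primes denoting values at a second point $p'$, this gives

$$\{\mathcal L_A,\mathcal L'_B\}=\sum_C\frac{f_{AB}{}^C}{u'-u}\Big[\frac{\omega_B}{\omega'_B}\mathcal L_C-\frac{\omega'_A}{\omega_A}\mathcal L'_C\Big].\tag{2.4}$$

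An invariant polynomial $I$ satisfies $\sum_{A,C}\partial_AI(\mathcal L)f_{AB}{}^C\mathcal L_C=0$ for each $B$. In the bracket of $I(\mathcal L)$ with $I'(\mathcal L')$, the first term of (2.4) is removed by the invariance of $I$, and the second by that of $I'$. So the functions $\mathrm{Tr}\,\mathcal L(p)^r$ all commute. They are gauge invariant, and they are real for real $p$.

The quadratic one is

$$C(u)=\Big|\sum_i\frac{L_i}{u-u_i}\Big|^2-\frac1u\Big|\sum_i\frac{a_iX_i}{u-u_i}\Big|^2-\frac{\epsilon}{u-c}\Big|\sum_i\frac{b_iY_i}{u-u_i}\Big|^2+\frac{\epsilon}{u(u-c)}\Big(\sum_i\frac{a_ib_iD_i}{u-u_i}\Big)^2.\tag{2.5}$$

The closure constraint makes the first term $O(u^{-4})$ at large $u$. On $\mathcal P$ we therefore have

$$C(u)=-2Hu^{-3}+O(u^{-4}),\tag{2.6}$$

and every $\mathrm{Tr}\,\mathcal L(p)^r$ is conserved.

### 2.3 Leading terms

We will use the following form of Ziglin's lemma [14] twice.

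**Lemma.** *Let $I_1,\dots,I_m$ be independent functions of $(s,\xi)$, with $s>0$ small and $\xi$ in a connected open set. Suppose they are convergent Laurent series in $s$, with finitely many negative powers and with analytic algebraic coefficients. Then there are $m$ polynomials in the $I_j$ whose lowest-order terms in $s$ are independent. If $I_1=s$, the first polynomial can be taken to be $s$.*

Write $I^\circ$ for the lowest-order term, including its power of $s$. Suppose that $I_1^\circ,\dots,I_{j-1}^\circ$ are already independent. Counting $ds$ as of order one, set

$$\delta=\mathrm{ord}(dI_1\wedge\dots\wedge dI_j)-\sum_{l\le j}\mathrm{ord}\,I_l.$$

This is a nonnegative integer, and it vanishes exactly when $I_1^\circ,\dots,I_j^\circ$ are independent.

If $\delta>0$, these algebraic functions satisfy a polynomial relation $R=0$. We can take $R$ weighted homogeneous, of some weight $e$, and of least degree in its last variable, so that $\partial_jR(I^\circ)\ne0$. Replace $I_j$ by $R(I_1,\dots,I_j)$, whose order exceeds $e$. The wedge product is multiplied by $\partial_jR$, whose order is exactly $e-\mathrm{ord}\,I_j$. Thus $\delta$ decreases, and repeating the step proves the lemma.

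### 2.4 Counting the integrals

Choose points $p_2,\dots,p_N$ on the conic, and consider

$$H,\qquad \mathrm{Tr}\,\mathcal L(p_k)^r\quad\text{for }2\le k\le N,\quad 2\le r\le\min(k,4),\quad (k,r)\neq(N,3).\tag{2.7}$$

There are exactly $3N-6$ of these functions.

**One choice of parameters.** Take $\epsilon=1$, $c=0$, and all points on the half-line $a=b>0$. Let $u_i=1+s^{2(N-i)+2}$, and place $p_k$ at $u=1+s^{2(N-k)+1}$. As $s\to0$,

$$s^{2(N-k)+1}\mathcal L(p_k)\to T_1+\dots+T_k.$$

Now $\psi_i^\dagger J\psi_j=M^\alpha_{ij}-M^\beta_{ji}=\mathcal E_{ij}$ is the Hermitian matrix of U(N) generators of [3]. Let $\mathcal E^{(k)}$ be its upper left $k\times k$ block. After rescaling, and using closure, the functions (2.7) tend to

$$2\lambda^2-\tfrac12\mathrm{Tr}\,\mathcal E^2,\qquad\mathrm{Tr}\,\big(\mathcal E^{(k)}\big)^r.\tag{2.8}$$

We show that their joint image contains an open subset of $\mathbb R^n$.

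Any interlacing array of real numbers occurs as the spectra of the blocks of a Hermitian matrix [17]. Start from the rows $(0)$, $(2,-2)$, $(3,0,-3)$ and, for $k\ge4$,

$$\big(k,\ 1-\tfrac1k,\ \underbrace{0,\dots,0}_{k-4},\ -1+\tfrac1k,\ -k\big).$$

Perturb all entries except the $k-4$ zeros in the rows $k\ge4$. Keep each row sum zero and keep the last row symmetric under a change of sign. Interlacing is preserved. There are $3N-7$ free parameters, and the traces in (2.8) are local coordinates for them.

The resulting matrix $\mathcal E$ has zero diagonal, because the row sums vanish. For $N\geq4$ its nonzero eigenvalues are $\pm\kappa_0,\pm\kappa_1$, with orthonormal eigenvectors $e_r^\pm$. For any $\lambda>\max_r\kappa_r$, define the spinor components, as vectors in $\mathbb C^N$, by

$$\bar z^r=\sqrt{\tfrac{\lambda+\kappa_r}2}\,e_r^++\sqrt{\tfrac{\lambda-\kappa_r}2}\,e_r^-,\qquad w^r=\sqrt{\tfrac{\lambda-\kappa_r}2}\,e_r^++\sqrt{\tfrac{\lambda+\kappa_r}2}\,e_r^-.$$

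For $N=3$, use this for $r=0$ and let $\bar z^1=w^1$ be a vector of norm $\sqrt\lambda$ in the kernel of $\mathcal E$.

These spinors reproduce $\mathcal E$ and satisfy (1.1), with $\lambda$ free. So the image of (2.8) has interior. Since these functions are polynomials and $\mathcal P$ is dense, they are independent at some point of $\mathcal P$. The same then holds for (2.7) at small $s$.

**Generic parameters.** The substitution $b\to ib$ exchanges the two signs of $\epsilon$, so both belong to one complex parameter variety. In the coordinates $a\pm\sqrt\epsilon\,b$, its part with $c\neq0$ is a dense algebraic torus. The variety is therefore irreducible.

A Jacobian minor of (2.7), at the point of $\mathcal P$ just found, is a nonzero rational function on this variety. Real parameters with $c\ne0$ form a totally real submanifold of full dimension, and they are dense among all real parameters. Hence (2.7) are independent for a dense semialgebraic set of real parameters.

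**All parameters.** By the curve selection lemma, any conic coupling is the endpoint $s=0$ of an analytic algebraic arc that lies in this set for $s>0$. Apply the lemma to $s$ and the $n$ functions (2.7) along the arc. The leading coefficients of the resulting functions are $n$ independent gauge-invariant polynomials. Taking the lowest order in the commutation relations shows that they commute with each other and with the Hamiltonian at $s=0$.

This proves Result A.

## 3 The obstruction to integrability

We now allow arbitrary real couplings and study configurations in which two links are much larger than the others. The limiting motion lies in a singular stratum of the reduced phase space. The theorem of [15] does not apply there directly, so we give the argument in full. By relabelling, it suffices to treat $(i,j,k)=(1,2,3)$.

### 3.1 Two large links

Let $y=(z_k,w_k)_{k\ge3}$. Let $S_\alpha$ and $S_\beta$ be the traceless parts of $\sum_{k\ge3}z_kz_k^\dagger$ and $\sum_{k\ge3}w_kw_k^\dagger$. By closure and polar decomposition, a gauge transformation brings the matrices with columns $z_1,z_2$ and $w_1,w_2$, when invertible, to the form

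$$(z_1\ z_2)=e^{i\varphi/4}(\rho\,\mathbb I-S_\alpha)^{1/2},\qquad(w_1\ w_2)=e^{i\varphi/4}(\rho\,\mathbb I-S_\beta)^{1/2}.\tag{3.1}$$

The remaining constraints are $|z_k|^2=|w_k|^2$ for $k\geq3$, and $S_\alpha^{00}=S_\beta^{00}$. They generate a torus acting on $y$. Let $\mathcal S$ be the connected stratum of its symplectic quotient that contains the point with all components equal to $1$. Its dimension is $8(N-2)-2(N-1)=2n-2$.

Since $\mathrm{Tr}(R\,dR)$ is real for Hermitian $R$, links 1 and 2 contribute exactly $\rho\,d\varphi$ to the symplectic potential $\sum_i\mathrm{Im}(z_i^\dagger dz_i+w_i^\dagger dw_i)$. For small $y$, the phase space is thus locally the product of $\mathcal S$ with a plane on which $\{\varphi,\rho\}=1$.

Put $x=e^{i\varphi/2}$ and $m=(\eta_1-\eta_2)/2$. Inserting (3.1) in (1.2) gives

$$H=\tfrac12\rho^2h(\varphi)+\rho K(\varphi,y)+O(|y|^4),\qquad h=\eta_1+\eta_2+2g_{12}\cos\varphi,\tag{3.2}$$

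$$K=\sum_{k\ge3}\Big[-\frac m2\big(|z_k^0|^2+|w_k^0|^2\big)+\mathrm{Re}\big((\eta_{1k}x+g_{2k}x^{-1})\,\bar z_k^0\bar w_k^0\big)\Big]+K'.$$

Here $K'$ is the same sum with the spinor index $0$ replaced by $1$ and with links 1 and 2 exchanged.

At lowest order, $\dot\varphi=\rho h$ and $\rho^2h$ is constant. The variables $y$ obey $2(N-2)$ traceless linear systems of rank two. The one for $\chi=(z_3^0,\bar w_3^0)$ is

$$\frac{d\chi}{dx}=\frac1{g_{12}x^4+(\eta_1+\eta_2)x^2+g_{12}}\begin{pmatrix}-mx&\eta_{13}x^2+g_{23}\\-\eta_{13}-g_{23}x^2&mx\end{pmatrix}\chi.\tag{3.3}$$

### 3.2 From integrals to monodromy

Let $G\subset\mathrm{SL}(2,\mathbb C)^{2(N-2)}$ be the Zariski closure of the joint monodromy group of these systems. The Lie algebra of the ambient group acts through quadratic functions $K_\xi$. They are spanned by $|z_k^r|^2+|w_k^r|^2$, $z_k^rw_k^r$ and $\bar z_k^r\bar w_k^r$, and they descend to $\mathcal S$.

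The $\xi$ for which $K_\xi$ vanishes on $\mathcal S$ form an ideal. It contains no simple factor, since $|z_k^r|^2+|w_k^r|^2\not\equiv0$. So the map $\xi\mapsto K_\xi|_{\mathcal S}$ is injective.

Suppose that $H$ is integrable. By the lemma, with $s=|y|$, we can choose the integrals so that their lowest-order terms $I_1^\circ,\dots,I_n^\circ$ in $y$ are independent. These are polynomials in $y,\bar y$, whose coefficients are Laurent polynomials in $\rho^{1/2}$ and $x^{1/2}$.

The bracket on $\mathcal S$ lowers the degree in $y$ by two, while the bracket in $(\varphi,\rho)$ preserves it. The lowest orders of the commutation relations are therefore

$$\{I_j^\circ,I_l^\circ\}_{\mathcal S}=0,\qquad\{I_j^\circ,\tfrac12\rho^2h\}_{\varphi,\rho}+\rho\{I_j^\circ,K\}_{\mathcal S}=0.\tag{3.4}$$

The second equation expresses $\partial_\varphi I_j^\circ$ through the other derivatives. So the Jacobian in $(\rho,y)$ has rank $n$, and the Jacobian in $y$ has rank at least $n-1$. At a generic $(\rho_0,\varphi_0)$, the $I_j^\circ$ thus define a Lagrangian foliation of an open subset of $\mathcal S$.

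The second equation also says that $I_j^\circ$ is constant along the linearized motion. Continue this identity analytically around loops in the $x$-plane. The functions $\rho^{1/2}\propto h^{-1/4}$ and $x^{1/2}$ have finitely many branches. Hence, for $y$ representing a point of $\mathcal S$,

$$I_j^\circ\big(\rho_0,\varphi_0,\Gamma\cdot(y,\bar y)\big)=I_j^\circ(\rho_0,\varphi_0,y,\bar y)$$

for all $\Gamma$ in a subgroup of finite index of the monodromy group. This condition is polynomial in $\Gamma$, so it holds on the identity component $G^0$.

Differentiating gives $\{I_j^\circ,K_\xi\}_{\mathcal S}=0$ for $\xi\in\mathrm{Lie}\,G$. The Hamiltonian vector fields of these $K_\xi$ are then tangent to Lagrangian leaves, so the $K_\xi$ commute. By injectivity, $G^0$ is abelian. In particular, integrability forbids the monodromy of (3.3) from being Zariski dense in $\mathrm{SL}(2,\mathbb C)$.

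### 3.3 Computing the monodromy

For a nondegenerate triple, (3.3) has four simple poles $x_1,\dots,x_4$ and is regular at infinity. At each pole,

$$x^2+x^{-2}=-\frac{\eta_1+\eta_2}{g_{12}},\qquad h'(\varphi)^2=4g_{12}^2-(\eta_1+\eta_2)^2.$$

The squared eigenvalue of the residue is therefore

$$\frac{\eta_{13}^2+g_{23}^2+\eta_{13}g_{23}(x^2+x^{-2})-m^2}{4h'(\varphi)^2}=\frac{\Delta^2}{16},\qquad\Delta=\Delta_{123}.$$

So each local monodromy has eigenvalues $e^{\pm i\pi\Delta/2}$.

Up to conjugation, a proper algebraic subgroup of $\mathrm{SL}(2,\mathbb C)$ is of one of three types [18]. It is finite with projective image $A_4$, $S_4$ or $A_5$, or it consists of diagonal and antidiagonal matrices, or it is triangular. Assume $30\Delta\notin\mathbb Z$. We exclude each type.

**Finite groups.** Their elements have projective order at most five. This would give $30\Delta\in\mathbb Z$.

**Diagonal and antidiagonal matrices.** The local monodromies have nonzero trace, so they are all diagonal. They generate the monodromy group, which is then triangular.

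**Triangular groups.** Some solution is an eigenvector of every monodromy. The exponent difference $\Delta/2$ is not an integer, so this solution has the form

$$\chi=v(x)\prod_{l=1}^4(x-x_l)^{s_l\Delta/4},\qquad s_l=\pm1,$$

with $v$ entire. At infinity $\chi$ is regular and nonzero, so $v$ is a polynomial of degree $-\frac\Delta4\sum_ls_l$. Since $\Delta\notin\mathbb Z$, this forces $\sum_ls_l=0$, and $v$ is constant.

Then $v$ is an eigenvector of the coefficients of both $x^2$ and $x^0$ in the matrix of (3.3). As $\eta_{13}^2\neq g_{23}^2$, these two coefficients span all off-diagonal matrices, which have no common eigenvector. This is a contradiction.

The monodromy is therefore Zariski dense, and $H$ is not integrable. Since $\Delta_{123}^2$ is a nonconstant rational function of the couplings, Result B follows.

### 3.4 Back to the conic

We first check that all $\Phi_{ijk}$ vanish for conic couplings with $c\neq0$. With complex angles, we can write $\eta_{ij}=c\cos(\theta_i+\theta_j)$ and $g_{ij}=c\cos(\theta_i-\theta_j)$. Then $\eta_i+\eta_j=2\eta_{ij}g_{ij}/c$ and $\eta_i\eta_j=\eta_{ij}^2+g_{ij}^2-c^2$, so

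$$\Phi_{ijk}=g_{ij}\big(\eta_{ik}^2+g_{jk}^2+\eta_{ij}^2-2\eta_{ik}g_{jk}\eta_{ij}/c-c^2\big)=0.$$

The last step is the identity $\cos^2A+\cos^2B+\cos^2(A+B)-2\cos A\cos B\cos(A+B)=1$.

Now work near the symmetric point of Result C. All triples are nondegenerate and all $\Delta_{ijk}^2$ are close to $1$. By Result B, integrability implies

$$\Phi_{ijk}=0\quad\text{for all distinct }i,j,k.\tag{3.5}$$

Changing the sign of $H$ if necessary, assume $\eta_0+g_0>0$, and let $\epsilon$ be the sign of $\eta_0-g_0$. For $(t,c)$ near $(\eta_0,g_0)$, parametrize the conic by $a=\sqrt{(t+c)/2}$ and $b=\sqrt{\epsilon(t-c)/2}$. Set

$$\eta(t,t';c)=aa'+\epsilon bb',\qquad g(t,t';c)=aa'-\epsilon bb'.$$

We have $\eta(t,t;c)=t$ and $g(t,t;c)=c$. Thus $\partial_{t'}\eta=\frac12$ and $\partial_cg=1$ at the symmetric point. In particular, each pair of links determines a number $c_{ij}=c_{ji}$ near $g_0$ through $g_{ij}=g(\eta_i,\eta_j;c_{ij})$.

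**One triple.** We claim that (3.5) implies, for each triple, at least one of the following:

$$\text{(I)}\quad c_{jk}=c_{ij}\ \text{ and }\ \eta_{ik}=\eta(\eta_i,\eta_k;c_{ij}),\qquad\qquad\text{(II)}\quad\eta_{ik}=\eta_j.$$

Define $t$ by $\eta_{ik}=\eta(\eta_i,t;c_{ij})$. The equation $\Phi_{ijk}=0$ does not contain $\eta_k$. It determines $g_{jk}$ locally, since $\partial\Phi_{ijk}/\partial g_{jk}=2(g_0^2-\eta_0^2)\neq0$ at the symmetric point. The conic value is a solution, so $g_{jk}=g(\eta_j,t;c_{ij})$.

Next, $\Phi_{kji}$ is affine in $\eta_k$ and vanishes at the conic value $\eta_k=t$. Therefore

$$0=\Phi_{kji}=(\eta_k-t)(g_{jk}\eta_j-\eta_{ik}g_{ij}).$$

If the first factor vanishes, we have (I). Otherwise $g_{jk}=rg_{ij}$ and $\eta_{ik}=r\eta_j$, with $r$ close to $1$. Substitution gives

$$0=\Phi_{ijk}=g_{ij}(r^2-1)(g_{ij}^2-\eta_i\eta_j).$$

So $r=1$, which is (II).

**All triples.** The $\eta_j$ are distinct, so for each pair $\{i,k\}$ alternative (II) holds for at most one $j$.

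Suppose that, for some $j$, the numbers $c_{ij}$ are not all equal. There are at least three of them. Choosing $i$ with a least frequent value, we find distinct $k,l$ with $c_{kj}\ne c_{ij}$ and $c_{lj}\ne c_{ij}$. Then (II) gives $\eta_{ik}=\eta_{il}=\eta_j$. Alternative (I) must therefore hold for the triples $(i,l,k)$ and $(i,k,l)$, and

$$\eta(\eta_i,\eta_k;c_{kl})=\eta_{ik}=\eta_{il}=\eta(\eta_i,\eta_l;c_{kl}).$$

Monotonicity gives $\eta_k=\eta_l$, a contradiction.

All the $c_{ij}$ thus equal one number $c$. Every pair $\{i,k\}$ satisfies (I) for some $j$, so $\eta_{ik}=\eta(\eta_i,\eta_k;c)$ and the couplings are conic. Together with Result A, this proves Result C.

## 4 The cosmological regimes

We return to conic couplings, now with all $a_i,b_i>0$, and follow the total area.

### 4.1 Classical evolution

Put $d=\sum_ia_ib_iD_i$, which is bounded above and below by positive multiples of $\lambda$. By closure and (1.3), the antisymmetric matrix $\Lambda=\sum_ia_i^2L_i$ also equals $\epsilon\sum_ib_i^2L_i$. Equations (2.1) and (2.2) then give

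$$\dot X=\Lambda X-\epsilon\,d\,Y,\qquad\dot Y=\Lambda Y+d\,X.\tag{4.1}$$

**Hyperbolic region** ($\epsilon=-1$). Use the time $\tau$ defined by $\dot\tau=d$. Since $|\dot\lambda|\le\mathrm{const}\cdot\lambda^2$, the $\tau$-derivative of $\ln\lambda$ is bounded, and solutions exist for all real $\tau$.

By (4.1), $|X\pm Y|=r_\pm e^{\pm\tau}$ with constants $r_\pm$. Also $|a_iX_i\pm b_iY_i|=\sqrt c\,D_i$, so

$$\lambda\ \ge\ \frac{\max(r_+e^{\tau},\,r_-e^{-\tau})}{2\sqrt c}\ \ge\ \frac12\sqrt{\frac{r_+r_-}{c}}.\tag{4.2}$$

If $r_+r_-\ne0$, the area has a positive minimum and diverges at both ends. The total time is finite, because $1/d$ decays exponentially in $|\tau|$. Since $2H=(X+Y)\cdot(X-Y)$, this covers every solution with $H\neq0$. It also covers the solutions with $H=0$ and $X\ne\pm Y$.

**Elliptic region** ($\epsilon=+1$). Fix $u<\min(0,c)$. All four terms of (2.5) are nonnegative, and the summands inside the last one have a common sign. Hence $k^{-1}\lambda^2\le C(u)\le k\lambda^2$ for a constant $k$. Since $C(u)$ is conserved, $k^{-1}\le\lambda(t)/\lambda(0)\le k$.

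### 4.2 The quantum Hamiltonian

Quantize the spinors as oscillators. After matching, each link carries $L^2(\mathrm{SU}(2))$, on which the generators (2.1) integrate to a unitary ladder representation of $\mathrm{SU}(2,2)$ [19], with $\hat D_i=2j_i+1$. In terms of the operators $e_{ij}=E^{(\alpha)}_{ij}E^{(\beta)}_{ij}$ and $f_{ij}=F^{(\alpha)}_{ij}F^{(\beta)}_{ij}$ of [1],

$$\hat H=\tfrac12\big(\hat X^2+\epsilon\hat Y^2\big)=\frac12\sum_{i,j}\eta_{ij}e_{ij}+\frac14\sum_{i,j}g_{ij}\big(f_{ij}+f_{ij}^\dagger\big)+\sum_i\eta_i\hat D_i.\tag{4.3}$$

For link-independent couplings, this is the operator of [1, 3] up to an additive constant.

The operators $\hat C(u)$ obtained from (2.5) commute. This is an instance of [12], and it can be checked directly. Write $\hat C=\sum_A\kappa_A\hat{\mathcal L}_A^2$ with $\kappa_A=\pm1$. The tensor $f^{ABC}=\kappa_A\kappa_Bf_{AB}{}^C$ is totally antisymmetric. Relation (2.4) holds for commutators in the enveloping algebra, and its first term drops out by antisymmetry. Omitting hats, $[\hat C(u),\hat C(u')]$ is then proportional to

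$$\sum_{A,B,C}\frac{\omega'_A}{\omega_A}f^{ABC}\big[\mathcal L'_B,[\mathcal L_A,\mathcal L'_C]_+\big]_+=\frac12\sum_{A,B,C}\frac{\omega'_A}{\omega_A}f^{ABC}\big[[\mathcal L'_B,\mathcal L'_C],\mathcal L_A\big].$$

This is linear in the generators and SO(4)-invariant, so it is a combination of the $\hat D_i$. It is also invariant under the automorphism $(Y_i,D_i)\mapsto(-Y_i,-D_i)$, which fixes every $\hat C(u)$. So it vanishes.

Equation (2.6) also holds on gauge-invariant vectors. Indeed, each component of $\sum_i\hat L_i$ commutes with the same component of $\hat\Lambda$ and can be moved to the right.

Now let $\epsilon=+1$, and group the links into $R$ classes with equal $(a_i,b_i)$. The sums of the generators over each class give a unitary representation of $\mathrm{SU}(2,2)^R$. Choose distinct numbers $v_1,\dots,v_R<\min(0,c)$ and put

$$\mathcal N=\sum_{l=1}^R\hat C(v_l).$$

By (2.5), this is a sum of squares of $15R$ generators. They form a basis of the Lie algebra, because the Cauchy matrix $1/(v_l-u_i)$, with one $i$ per class, is invertible.

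By Nelson's theorem [20], such a sum of squares is essentially self-adjoint on the smooth vectors of the representation, and its eigenvectors are smooth. Moreover, $\mathcal N$ dominates a positive multiple of $(\sum_i\hat D_i)^2$ as a quadratic form. States of bounded total spin span a finite-dimensional space, so $\mathcal N$ has compact resolvent.

The gauge-invariant Hilbert space is therefore a direct sum of finite-dimensional eigenspaces of $\mathcal N$. The symmetric operator $\hat H$ preserves each of them, so it has an orthonormal basis of smooth eigenvectors.

Finally, $\sum_i\hat D_i$ generates a circle subgroup. Truncations of a smooth vector in the total spin thus converge in the smooth topology, and hence in the graph norm of $\hat H$. The closure of $\hat H$ on spin network states then has this whole basis in its domain, and it is self-adjoint. This completes the proof of Result D.

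## 5 Summary

The 2-node model does not need a U(N)-invariant Hamiltonian to be solvable. The symmetric couplings belong to a family with $N+1$ parameters in which all $3N-6$ degrees of freedom are integrable. The closure constraint is what makes this possible: it removes the flux terms from a Gaudin Hamiltonian and leaves the generalized holonomies of [1]. The motion of a small link in the presence of two large ones gives an explicit obstruction for other couplings. Near the symmetric point, and for distinct diagonal couplings, that obstruction leaves only the conic family.

Three questions remain open.

First, our classification is local and concerns real couplings. Its hypotheses cannot be removed by Result B alone. Adding a multiple of $D_1^2$ to a symmetric Hamiltonian keeps all $\Phi_{ijk}=0$. So does, for $N=3$, taking $g_{ij}$ constant and $\eta_{ik}=\eta_j$. We have not decided whether these Hamiltonians are integrable.

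Second, Result B excludes a complete set of polynomial integrals. It does not by itself establish chaotic real trajectories.

Third, we have not determined the self-adjoint extensions of (4.3) in the hyperbolic region, where the classical area diverges in finite time.
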